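\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\epsilon}
\newcommand{\GV}{\mathrm{GV}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\rk}{\mathrm{rk}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qu}[thm]{Question}

\title{Superlinear improvements of the Gilbert--Varshamov bound for hopping cyclic codes and optical orthogonal codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hopping cyclic code (HCC) of length $n$ is a union of full orbits of the cyclic shift, and an optical orthogonal code (OOC) is a binary HCC of constant weight. Zhang, Shangguan, and Ge proved that, at any fixed relative distance, such codes exceed the Gilbert--Varshamov bound by a factor of order $n$.

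We show that the linear factor is not the limit. For every prime power $q$, including $q=2$, every relative distance $0<\delta\le 0.0879(1-1/q)$, and all large $n$, there are $q$-ary HCCs that exceed the Gilbert--Varshamov bound by a factor $n^{\gamma-o(1)}$. The exponent $\gamma>1$ is explicit and tends to $2$ as $\delta\to0$. For OOCs of weight $n/2$ and $\delta\le0.01$ we obtain an exponent larger than $1$ that tends to $3/2$. The proofs combine codes invariant under a non-abelian group, a stability theorem for the entropy bound on group codes, and a weak synchronization marker.
\end{abstract}

\section{Introduction}

A basic question about any class of codes is how far it can go beyond the Gilbert--Varshamov (GV) bound. We study this question for non-linear cyclic codes over a fixed field, when the minimum distance is proportional to the length.

We write $|x|$ for the Hamming weight of $x\in\F_q^n$ and $d(x,y)=|x-y|$. An {\it $(n,M,d)_q$-code} is a set of $M$ words of $\F_q^n$ at pairwise distance at least $d$. Let $\pi_i(x)=(x_{i+1},\dots,x_{i+n})$, with subscripts modulo $n$. The code is an {\it $(n,M,d)_q$-HCC} if, for each codeword $x$, the words $\pi_0(x),\dots,\pi_{n-1}(x)$ are distinct codewords. A binary HCC whose words all have weight $w$ is an {\it $(n,M,d;w)$-OOC}.

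\subsection{GV-type bounds}

\paragraph{Generic codes.} Let $Vol_q(n,r)=\sum_{i\le r}\binom ni(q-1)^i$. Gilbert \cite{G} and Varshamov \cite{V} found $(n,M,d)_q$-codes with
$$M\ge \GV_q(n,d):=\frac{q^n}{Vol_q(n,d-1)}.$$
At fixed relative distance, Jiang and Vardy \cite{JV} and Vu and Wu \cite{VW} gained a factor $\Omega(n)$. For linear codes, the same factor was reached by Gaborit and Z\'emor \cite{GZ} in the binary case at rate $1/2$, and recently at all rates by Yuan and Zhu \cite{YZ1,YZ2} and by Saglam \cite{Sa}. Algebraic geometry codes \cite{TVZ} gain an exponential factor, but only for large alphabets and intermediate distances.

\paragraph{Non-linear cyclic codes.} Haviv, Langberg, Schwartz, and Yaakobi \cite{HLSY} and Niu, Xing, and Yuan \cite{NXY} showed that cyclic codes attain the GV bound asymptotically. For $d/n$ bounded away from $0$ and $1-1/q$, Zhang, Shangguan, and Ge \cite{ZSG} obtained $(n,M,d)_q$-HCCs with
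\begin{equation}\label{eq:ZSG}
M=\Omega\big(n\cdot\GV_q(n,d)\big).
\end{equation}

\paragraph{Constant weight codes.} Here the GV bound, due to Levenshtein \cite{L}, is
$$\GV(n,d;w):=\binom nw\Big/\sum_{2i<d}\binom wi\binom{n-w}i.$$
Kim, Liu, and Tran \cite{KLT} improved it by a factor $\Omega(n)$, and the second main theorem of \cite{ZSG} gives this factor for OOCs.

Thus several different methods arrive at a linear factor. We show that cyclic codes can do better by a power of $n$.

\section{Main results}

Throughout, $q$ is a prime power, $\delta\in(0,1-1/q)$ is fixed, and $d=d(n)$ satisfies $d/n\to\delta$. Put
$$\rho=1-\frac{q\delta}{q-1},\qquad a_K(\rho)=\frac{2\rho+\sqrt{(1-\rho^2)(K(1+\rho^2)-2)}}{1+\rho^2}.$$
For $K>\rho^{-2}$, the number $a_K(\rho)$ is the unique solution $a>1/\rho$ of
\begin{equation}\label{eq:a}
K-a^2=\frac{2(\rho a-1)^2}{1-\rho^2}.
\end{equation}
It tends to $1$ as $\delta\to0$.

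\subsection{Hopping cyclic codes}

\begin{thm}\label{thm:hcc}
Suppose that $\rho>(2\sqrt2+\sqrt3)/5=0.91209\ldots$, and let $\gamma=3-a_3(\rho)^2$. For every $\ee>0$ and all large $n$ there exist $(n,M,d)_q$-HCCs with
$$M\ge \frac{n^{\gamma-\ee}\,q^n}{Vol_q(n,d-1)}.$$
\end{thm}

By \eqref{eq:a}, the hypothesis on $\rho$ says that $a_3(\rho)<\sqrt2$, that is, $\gamma>1$. So the theorem improves \eqref{eq:ZSG} by a power of $n$, and $\gamma\to2$ as $\delta\to0$. For $q=2$ it covers $\delta\le0.0439$, and $\gamma$ exceeds $1.05$, $1.56$, and $1.86$ at $\delta=0.04$, $0.01$, and $0.001$ respectively. For larger $\delta$ we do not improve \eqref{eq:ZSG}.

\subsection{Optical orthogonal codes}

\begin{thm}\label{thm:ooc}
Suppose that $q=2$ and $\delta\le0.01$, and let $\gamma'=5/2-a_{7/2}(\rho)^2$. For every $\ee>0$ and all large even $n$ there exist $(n,M,d;n/2)$-OOCs with
$$M\ge n^{\gamma'-\ee}\,\GV(n,d;n/2).$$
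\end{thm}

Here $\gamma'>1$ because $\rho>2\sqrt6/5$, and $\gamma'\to3/2$ as $\delta\to0$.

\subsection{Sketch of the proofs and comparison with related works}

We first build a large code that is not cyclic. Call a sequence of codes {\it spread} if, for some constant $c>0$, all but a fraction $e^{-n^c}$ of the ordered pairs of codewords are at distance $(1-1/q)n+O(n^{1-c})$.

\begin{prop}\label{prop:generic}
For every $\delta\in(0,1-1/q)$ and $\ee>0$ there is $K\in(2-\ee,2)$ such that, for all large $n$, there exist spread $(n,M,d)_q$-codes with $M=\Theta(n^K\GV_q(n,d))$.
\end{prop}

The argument has four steps.
\begin{enumerate}
\item[Step 1.] Take a random linear code $L$ invariant under a group $G$ of order $s$ that has more than $s$ orbits on the coordinates, where $s$ is a power of $n$ with exponent close to $1$. In a $G$-invariant coset of $L$, the words of low weight come in orbits of size $s$. This gains a factor $s$.
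\item[Step 2.] Since there are many orbits, there are exponentially many invariant cosets. Choose compatible ones greedily. This gains a second factor $s$ and proves Proposition \ref{prop:generic}.
\item[Step 3.] Move the code by a random isometry. Keep the words that have unusually many zeros on a short set of positions, and on no translate of that set.
\item[Step 4.] Show that a kept word is rarely close to a shift of another kept word. Delete the exceptions and take all shifts.
\end{enumerate}

The proof in \cite{ZSG} finds an independent set in a locally sparse graph of shift orbits. Its gain is the logarithm of the degree, so it is $O(n)$. Counting orbits instead of words, as in Step 1, is the idea of Gaborit and Z\'emor \cite{GZ}, and Step 2 is a spectral form of the idea of Jiang and Vardy \cite{JV}. Entropy bounds through information sets are a standard tool for group codes \cite{BM,YZ2}. To use both gains at once we need to know when such a bound is almost tight (Lemma \ref{lem:stab}), and we need Ol'shanskii's groups with small abelian subgroups \cite{O}. The selection in Step 3 is akin to the threshold rounding of Karger, Motwani, and Sudan \cite{KMS}. The conditioning on triples in Section \ref{sec:cyclic} also appears in \cite{YZ2}.

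Section \ref{sec:app} gives two applications and Section \ref{sec:lem} collects our tools. Steps 1--2 are carried out in Section \ref{sec:generic} and Steps 3--4 in Section \ref{sec:cyclic}.

\section{Applications of the main results}\label{sec:app}

Choose one word from each shift orbit of an $(n,M,d)_q$-HCC. As explained in \cite[Section III]{ZSG}, the chosen words form a set of frequency hopping sequences whose non-trivial Hamming correlations are at most $n-d$. They also form an $(n-d+1)$-weakly mutually uncorrelated code: no proper prefix of length at least $n-d+1$ of a codeword is a suffix of a codeword. Theorem \ref{thm:hcc} therefore gives the following.

\begin{prop}
Under the assumptions of Theorem \ref{thm:hcc}, there exist frequency hopping sequence sets of length $n$ and correlation at most $n-d$, and $(n-d+1)$-weakly mutually uncorrelated codes of length $n$ and distance at least $d$, of size at least $n^{\gamma-1-\ee}\GV_q(n,d)$.
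\end{prop}

The corresponding bounds in \cite{ZSG} are $\Omega(\GV_q(n,d))$.

\section{Collection of some useful lemmas}\label{sec:lem}

From now on $\delta$ denotes $d/n$ itself; all estimates are uniform near its limit. Entropies and $\log$ are to base $q$. Let $h=h(\delta)$ be the $q$-ary entropy, $z_0=\delta/((q-1)(1-\delta))<1$, and $B=\{b\in\F_q^n:|b|\le d\}$. By Stirling's formula, $\GV_q(n,d)=\Theta(\sqrt n\,q^{(1-h)n})$.

\subsection{Weight enumerators}

Let $\beta=\beta_\delta$ be the product measure under which a coordinate takes each non-zero value with probability $\delta/(q-1)$. Then $\beta(b)=q^{-hn}z_0^{|b|-d}$, so every function $f\ge0$ satisfies
\begin{equation}\label{eq:count}
\sum_{b\in B}f(b)=q^{hn}\,\E_\beta\big[f(b)z_0^{d-|b|}1_B(b)\big]\le q^{hn}\,\E_\beta f.
\end{equation}
If $f$ does not depend on some $r$ coordinates, averaging over them first improves this by a factor $O(r^{-1/2})$. For a subspace $E$, let $W_E(z)=\sum_{x\in E}z^{|x|}$.

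\begin{lem}\label{lem:we}
Let $E\subseteq\F_q^r$ have dimension $k$, let $v$ be any vector, and let $0<z\le1$.
\begin{itemize}
\item[\rm(i)] $\sum_{x\in v+E}z^{|x|}\le W_E(z)$.
\item[\rm(ii)] $\beta(v+E)\le q^{k-r}W_{E^\perp}(|\rho|)$. This holds for every $\delta\in(0,1)$.
\item[\rm(iii)] If $E\ne0$ is invariant under a transitive permutation group, then $W_E(z)\le(1+(q-1)z^{r/k})^k$.
\item[\rm(iv)] If $\alpha_1,\alpha_2$ are linear maps on $\F_q^n$ of corank $o(n)$, then at most $q^{2hn-\Omega(n)}$ pairs $(x,y)\in B^2$ satisfy $\alpha_1x+\alpha_2y+v\in B$.
\end{itemize}
\end{lem}

\begin{proof}
Items (i) and (ii) follow from Poisson summation, since $z^{|x|}$ has a non-negative Fourier transform and the transform of $\beta$ is $\rho^{|y|}$.

For (iii), draw $X\in E$ with probability proportional to $z^{|X|}$. Its coordinates have the same law and $k$ of them determine it. Hence
$$\log W_E(z)=H(X)+\E|X|\log z\le k\big(H(X_1)+\Pr[X_1\neq0]\log z^{r/k}\big)\le k\log(1+(q-1)z^{r/k}).$$

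For (iv), each $\alpha_i$ differs from an invertible map by a map of rank $o(n)$. Summing over $q^{o(n)}$ vectors $v$, we may assume that both are invertible. Fourier expansion and H\"older's inequality then give
$$\sum_{x,y}z^{|x|+|y|+|\alpha_1x+\alpha_2y+v|}\le\sum_{x,y}z^{|x|+|y|+|x+y|}=W_{E_3}(z)^n,$$
where $E_3\subseteq\F_q^3$ is the zero-sum code. Draw $X\in E_3$ with probability proportional to $z^{|X|}$, with $z$ chosen so that $\Pr[X_1\ne0]=\delta$. The number of pairs is at most $(z^{-3\delta}W_{E_3}(z))^n=q^{H(X_1,X_2)n}$. Finally $H(X_1,X_2)<2h$, as independence of $X_1,X_2$ would force $\Pr[X_3\ne0]>\delta$.
\end{proof}

\subsection{Groups and group codes}

\begin{lem}[after \cite{O}]\label{lem:group}
Let $p$ be an odd prime, $t\ge1$, and $m=p^b$ with $b>5$. There is a group $G$ with a central subgroup $Z$ of order $p^{5t}$ such that $G/Z\cong\F_m^t$ and every subgroup $A$ with $A\cap Z=1$ has order at most $\sqrt m$.
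\end{lem}

\begin{proof}
Let $j=\lfloor b/2\rfloor+1$. A random alternating bilinear map $\alpha:\F_p^{tb}\times\F_p^{tb}\to\F_p^{5t}$ vanishes on some $j$-dimensional subspace with probability at most $p^{jtb-5t\binom j2}<1$. Fix an $\alpha$ that does not, and define $(u,z)(u',z')=(u+u',z+z'+\alpha(u,u'))$. Commutators have the form $(0,2\alpha(u,u'))$. So if $A\cap Z=1$, then $A$ projects injectively onto a subspace on which $\alpha$ vanishes.
\end{proof}

Let $G$ be a group whose order $s$ is coprime to $q(q-1)$. The algebra $R=\F_q[G]$ is semisimple, and its right ideals are transitive codes of length $s$. For a subgroup $A$ put $e_A=|A|^{-1}\sum_{g\in A}g$. Then $e_AR$ consists of the words that are constant on each coset $Ax$, and it attains equality in Lemma \ref{lem:we} (iii). The next lemma, proved in the Appendix, is an approximate converse.

\begin{lem}\label{lem:stab}
Let $I$ be a right ideal of dimension $k\ge1$. Put $z=z_0^{k/s}$ and define $\eta$ by $z^{-\delta s}W_I(z)=q^{(h-\eta)k}$. Then $\eta\ge0$. If $s$ is large and $\eta\le(\ln s)^{-3}$, there is a subgroup $A$ with
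$$\dim(I\cap e_AR)\ge\big(1-O(\sqrt\eta\ln s)\big)\max\{k,s/|A|\}.$$
\end{lem}

\subsection{Probabilistic inequalities}

We use three classical facts.
\begin{itemize}
\item {\it McDiarmid's inequality} \cite{McD}. Let $X$ be a uniform word of length $n$, or a uniform binary word of given weight. If changing one coordinate changes $f$ by $O(1)$, then $\Pr[|f(X)-\E f|\ge\lambda\sqrt n]\le2e^{-\Omega(\lambda^2)}$.
\item {\it The Kolmogorov--Rogozin inequality} \cite{P}. A sum of $r$ independent integer variables, each taking any single value with probability at most $1-\Omega(1)$, takes any single value with probability $O(r^{-1/2})$.
\item {\it Cram\'er's theorem} \cite{P}. Let $x\to\infty$ and $x=o(r^{1/6})$. A sum of $r$ independent copies of a bounded variable of mean $0$ and variance $1$ exceeds $x\sqrt r$ with probability $e^{-(1+o(1))x^2/2}$.
\end{itemize}

\section{Proof of Proposition \ref{prop:generic}}\label{sec:generic}

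\subsection{A random invariant code}

Fix a prime $p\nmid q(q-1)$ and an integer $t\ge20$. Constants may depend on both. Let $m$ be the largest power of $p$ with $m^{t+15}\le n$, take $G$ from Lemma \ref{lem:group}, and put $s=|G|=\Theta(m^t)$. We let $G$ act on the $n$ coordinates with the following orbits:
\begin{itemize}
\item for each $\F_m$-hyperplane $H$ of $G/Z=\F_m^t$, there are $m^3$ {\it short} orbits isomorphic to $\F_m^t/H$;
\item there are $\ell$ {\it long} orbits isomorphic to $G$, with $\ell$ as large as possible;
\item the remaining coordinates, fewer than $s$, form at most $p-1$ orbits of each size $1,p,p^2,\dots$.
\end{itemize}
Thus $V=\F_q^n$ is a left $R$-module $R^\ell\oplus T$, with $\ell=\Theta(m^{15})$ and $n_T:=\dim T=\Theta(m^3s)$. Let $\nu$ be the number of orbits. For $b\in V$, the vector $e_Gb$ records the sums of $b$ over the orbits. Put $b'=b-e_Gb$, and let $R',V',T'$ be the images of $R,V,T$ under $1-e_G$.

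A non-trivial character of $\F_m^t$ is trivial on exactly one $\F_m$-hyperplane. Hence each simple component of $R'$ acts non-trivially on at most $m^3$ short orbits, and $T'$ embeds in $(R')^{O(m^3)}$.

The simple summands of $e_ZR'$ have dimension less than $p$. We can therefore choose an integer $r$ and a submodule $Q_1\subseteq(e_ZR')^{2|Z|}$ so that
$$Q=(R')^{r}\oplus(e_ZR')^{m^4}\oplus Q_1\quad\text{has dimension}\quad hn-n_T-\ell+O(1).$$
Then $|Q||T'|=\Theta(q^{hn-\nu})$ and $r=h\ell-(1-h)n_T/s-m^4/|Z|+O(1)$. Every right ideal $I\subseteq R'$ of dimension $k$ satisfies
\begin{equation}\label{eq:IQ}
\dim IQ=k\big(h\ell-(1-h)n_T/s+O(1)\big)+m^4\big(\dim e_ZI-k/|Z|\big).
\end{equation}

Let $\phi:(R')^\ell\to Q$ and $\psi:(R')^\ell\to T'$ be independent uniformly random $R$-homomorphisms, and let
$$L=\{(x,\psi(x)):\phi(x)=0\}\subseteq V'.$$

Let $N\subseteq V'$ be a submodule and $x\in V'$. The annihilator of $x$ in $V/N$ is $R(1-e)$ for an idempotent $e\in R'$. We call $I=eR$, the right annihilator of this left ideal, the {\it type of $x$ over $N$}. We have $x\in N+IV$ and $(Rx+N)/N\cong Re$, which has dimension $\dim I$. Put
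$$\omega_N(x)=|IQ|^{-1}|IT|^{-1},\qquad \kappa_N(x)=s-1-\dim I.$$
The type is {\it large} if $\kappa_N(x)\le s/m$, and {\it small} otherwise. Enlarging $N$ cannot decrease $\kappa_N(x)$.

A {\it relation} of $x_1,\dots,x_u\in V'$ is a tuple $(a_i)\in(R')^u$ with $\sum a_ix_i=0$. If the projections of the $x_i$ to $R^\ell$ have more relations than the $x_i$, then the $x_i$ cannot all lie in $L$. Otherwise, with $N_i=Rx_1+\dots+Rx_i$,
\begin{equation}\label{eq:prob}
\Pr[x_1,\dots,x_u\in L]=|\mathrm{Hom}_R(N_u,Q\oplus T')|^{-1}=\prod_{i=1}^u\omega_{N_{i-1}}(x_i).
\end{equation}
Indeed, by semisimplicity, $(\phi,\psi)$ restricts to a uniform homomorphism on the projection of $N_u$, and $N_u\cong\bigoplus_i N_i/N_{i-1}$.

\subsection{Cells}

There are $\Theta(m^2s)$ short orbits. Fix $U=ms$ disjoint pairs of them and call these pairs {\it cells}. Let $\Lambda\cong\F_q^U$ be the space of words that are constant on each cell and zero elsewhere.

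\begin{lem}\label{lem:cell}
There are a constant $c_0>0$ and a set $\mathcal E\subseteq\F_q^m\times\F_q^m$ with $\beta(\mathcal E)\le e^{-2c_0m}$ such that:
\begin{itemize}
\item[\rm(i)] in each word outside $\mathcal E$, the symbol $0$ is strictly the most frequent;
\item[\rm(ii)] for every $j$, the number of words of weight $j$ outside $\mathcal E$ whose two halves both have sum $\sigma$ does not depend on $\sigma\in\F_q$.
\end{itemize}
\end{lem}

\begin{proof}
The words whose halves both have sum $\sigma$ have weight enumerator $q^{-2}[(1+(q-1)z)^m+c_\sigma(1-z)^m]^2$, where $c_\sigma=q-1$ if $\sigma=0$ and $c_\sigma=-1$ otherwise. Two of these enumerators differ by a bounded combination of $(1+(q-2)z-(q-1)z^2)^m$ and $(1-z)^{2m}$, and the second term is absent if $q=2$. Replace the coefficients of this difference by their absolute values and set $z=z_0$. The result is at most $e^{-\Omega(m)}(1+(q-1)z_0)^{2m}$, so the discrepancies have total $\beta$-measure $e^{-\Omega(m)}$. The words violating (i) also have measure $e^{-\Omega(m)}$. Discard the latter, and then discard further words of each weight until the $q$ counts agree.
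\end{proof}

Let $\ex(b)$ be the number of cells on which $b$ lies in $\mathcal E$. Call $b$ {\it regular} if $\ex(b)\le\sqrt m\,s$. By (i), two regular words in the same coset of $\Lambda$ differ on at most $2\sqrt m\,s$ cells. Hence
\begin{equation}\label{eq:reg}
\text{each coset of $\Lambda$ contains at most $q^{o(U)}$ regular words.}
\end{equation}

\subsection{Counting words of low weight}

\begin{lem}\label{lem:count}
Let $N\subseteq V'$ be generated by $u\le3$ elements, and let $v\in e_GV$.
\begin{itemize}
\item[\rm(i)] Summing over the $x\in V'$ of large type over $N$ with $x+v\in B$, we have
$$\sum_x\omega_N(x)\exp\big(c_0m(\ex(x+v)+m^3\kappa_N(x))\big)=O(s^{-1/2}).$$
\item[\rm(ii)] Let $k_0\ge0$. Summing over the $x\in V'$ whose type over $N$ is small and of dimension at least $k_0$, and for which $x+v+\Lambda$ meets $B$, we have
$$\sum_x\omega_N(x)\le2q^{us-\Omega(m^2k_0)}.$$
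\end{itemize}
\end{lem}

\begin{proof}
A right ideal of $R'$ is given by one subspace for each simple component. Hence there are at most $(qs)^j$ right ideals of dimension $j$, and as many of codimension $j$. The vectors of a given type $I$ of codimension $\kappa$ in $R'$ lie in at most $|N/IN|\le q^{u\kappa}$ cosets of $IV$. We bound the contribution of one such coset.

(i) Apply \eqref{eq:count} to $b=x+v$. On each long orbit, $b$ lies in a prescribed coset of $I$. By Lemma \ref{lem:we} (ii), and (iii) applied to $I^\perp$, this has probability at most $q^{-\kappa-1}(1+e^{-\Omega(m)})$. On each other orbit $O$, the sum of $b$ is prescribed, which has probability at most $q^{-1}(1+q\rho^{|O|})$. The weight $e^{c_0m\,\ex(b)}$ changes the factor of each cell by $1+e^{-\Omega(m)}$. So the weighted count is $O(q^{hn-\nu-\kappa\ell})$. Also
\begin{equation}\label{eq:omega}
\omega_N(x)\le O(q^{\nu-hn})\,q^{\kappa(h\ell+O(m^4))}.
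\end{equation}
Since $h<1$ and $\ell=\Theta(m^{15})$, the types with $\kappa\ge1$ contribute $q^{-\Omega(\ell)}$ in total. For $\kappa=0$, we drop the condition on one long orbit and gain the factor $O(s^{-1/2})$ in \eqref{eq:count}.

(ii) It suffices to show that one coset contributes at most $q^{-\Omega(m^2k)}$, where $k=\dim I$. This is clear for $k=0$. Otherwise take $z,\eta$ from Lemma \ref{lem:stab}. Consider only the weight on the long orbits, where $\Lambda$ vanishes. By Lemma \ref{lem:we} (i), the contribution is at most $z^{-d}W_I(z)^\ell/|IQ|$. By \eqref{eq:IQ}, the logarithm of this is
\begin{equation}\label{eq:crude}
-\eta\ell k-m^4(\dim e_ZI-k/|Z|)+O(m^3k).
\end{equation}
This suffices if $\eta\ge m^{-10}$.

Otherwise, Lemma \ref{lem:stab} gives a subgroup $A$ such that $I\cap e_AR$ has codimension $O(k/m^4)$ in both $I$ and $e_AR$. Since $\dim e_Ze_AR=s/|AZ|$,
$$\dim e_ZI=k|A\cap Z|/|Z|+O(k/m^4).$$
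If $A\cap Z\ne1$, then \eqref{eq:crude} is $-\Omega(m^4k)$ and we are done.

Suppose that $A\cap Z=1$. As the type is small, $A\neq1$, so $3\le|A|\le\sqrt m$. We now use all coordinates and sum over $\Lambda$. The contribution is at most
\begin{equation}\label{eq:fine}
q^U\,\frac{z^{-d}W_I(z)^\ell\,W_{IT}(z)}{|IQ|\,|IT|}\le q^{O(ms)+(1-h)n_T/|A|}\;z^{-\delta n_T}\,\frac{W_{IT}(z)}{|IT|}.
\end{equation}
The space $IT\cap e_AT'$ has codimension $O(s)$ in $e_AT'$. By Lemma \ref{lem:we} (i), we may replace $IT$ by $e_AT'$ at the cost of a factor $q^{O(s)}$. At the same cost we replace $z$ by $z_0^{1/|A|}$ and ignore the orbits that are neither long nor short.

On a short orbit, all $A$-orbits have the same size $\theta|A|$ with $\theta\le1$, and there are $j=m/(\theta|A|)\ge\sqrt m$ of them. The average of $z^{|x|}$ over the $A$-invariant zero-sum words on this orbit is
$$q^{-j}\big[(1+(q-1)z_0^\theta)^j+(q-1)(1-z_0^\theta)^j\big]=(1+e^{-\Omega(\sqrt m)})\,q^{\frac m{|A|}\cdot\frac{f(\theta)}\theta},$$
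where $f(\theta)=\log(1+(q-1)z_0^\theta)-1$. The function $f$ is strictly convex and $f(0)=0$. So $f(\theta)/\theta\le f(1)$, with a gap $\Omega(1)$ when $\theta\le1/3$.

A fixed non-identity element of $A$ lies, modulo $Z$, in a fraction $\Omega(1/m)$ of the hyperplanes. Thus $\theta\le1/3$ on $\Omega(ms)$ short orbits. Since $f(1)-\delta\log z_0=h-1$, the logarithm of \eqref{eq:fine} is at most $O(ms)-\Omega(m^2s/|A|)=-\Omega(m^2k)$.
\end{proof}

\subsection{The bad cosets are pseudorandom}

Fix $v\in e_GV$, supported on the long orbits, with $|v|>d$. For $w\in\Lambda$, let $F_v(w)$ be the number of regular words in $B\cap(L+v+w)$. Let $\chi_\xi$, $\xi\in\F_q^U$, be the characters of $\Lambda$, and let $\widehat F_v(\xi)=q^{-U}\sum_wF_v(w)\overline{\chi_\xi(w)}$.

\begin{lem}\label{lem:fourier}
We have $\E\widehat F_v(0)=O(s^{-1/2})$. Moreover, with probability $1-O(s^{-6})$:
\begin{itemize}
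\item[\rm(i)] $F_v(w)\ge s$ whenever $L+v+w$ meets $B$;
\item[\rm(ii)] $\widehat F_v(0)\le s/4$, $\ \sum_{0<|\xi|\le s}|\widehat F_v(\xi)|\le1/n$, and $|\widehat F_v(\xi)|\le q^{-s}$ for all $|\xi|>s$.
\end{itemize}
\end{lem}

\begin{proof}
Every $b\in B\cap(L+v+\Lambda)$ has $b'\neq0$, since $|v|>d$. By Lemma \ref{lem:count} with $N=0$, the expected number of such $b$ that are irregular and have $b'$ of large type is $O(q^Ue^{-c_0m^{3/2}s})$. The probability that some $b'$ has small type is $q^{-\Omega(m^2)}$. A vector fixed by some $g\ne1$ generates a module of dimension at most $s/3$, so vectors of large type have $G$-orbits of size $s$. This proves (i).

For the other claims, expand
$$\E|\widehat F_v(\xi)|^4=q^{-4U}\sum_{b_1,\dots,b_4}\Pr[b_1',\dots,b_4'\in L]\;\chi_\xi(w_1+w_2-w_3-w_4).$$
Here the $b_i$ are regular words of $B$ with $e_Gb_i=v+w_i$ and $w_i\in\Lambda$, and we keep only quadruples of positive probability. By the type of $b_i$ over some other words, we mean the type of $b_i'$ over the module generated by the corresponding $b_j'$. Call a quadruple {\it good} if each word has large type over the other three. Let $\Sigma_1(\xi)$ be the contribution of the good quadruples and $\Sigma_2(\xi)$ that of the rest.

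{\it Good quadruples.} Call a cell {\it free} if $b_1\notin\mathcal E$ on it, and the projections of $b_1',\dots,b_4'$ to $R^\ell$ have no non-zero relation in any simple component of $R'$ that acts on the cell. Suppose that the support of $\xi$ contains a free cell, and take the first one. On that cell, replace $b_1$ by any word outside $\mathcal E$ of the same weight whose halves have equal sums. This preserves membership in $B$, regularity, the set of free cells, and all relations. Hence it preserves goodness and the probability \eqref{eq:prob}. By Lemma \ref{lem:cell} (ii), these terms cancel.

Let $\kappa_i=\kappa_{N_{i-1}}(b_i')$. The space of relations has dimension $\sum\kappa_i$, so every remaining quadruple satisfies $|\xi|\le\ex(b_1)+m^3\sum\kappa_i$. By \eqref{eq:prob} and four applications of Lemma \ref{lem:count} (i),
\begin{equation}\label{eq:good}
|\Sigma_1(\xi)|=O(s^{-2}e^{-c_0m|\xi|}).
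\end{equation}

{\it The other quadruples.} We sum over the words one at a time, in a convenient order. By Lemma \ref{lem:count} and \eqref{eq:reg}, each word contributes a factor $O(q^U)$. It contributes only $q^{o(U)}$ if its type over the earlier words is small, or if its $w_i$ is prescribed. In particular $|\Sigma_2(\xi)|\le q^{-U/2}$. We claim that
\begin{equation}\label{eq:bad}
\sum_\xi\Sigma_2(\xi)=q^{-3U}\sum_{\substack{\text{not good}\\ w_1+w_2=w_3+w_4}}\Pr[b_1',\dots,b_4'\in L]\le q^{-\Omega(U)}.
\end{equation}
Any three of the $w_i$ now determine the fourth. There are three cases.

First, suppose that some word has small type over two others. Sum over these two, then over that word, then over the last word. The total is at most $q^{2U+o(U)}$.

In the remaining cases every word has large type over any two others, and, say, $b_4$ has small type $I$ over the other three. If $\dim I\ge s/m$, then Lemma \ref{lem:count} (ii) bounds the total by $O(q^{3U})\,q^{3s-\Omega(ms)}$, because $w_4$ is prescribed.

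Finally, let $\dim I<s/m$. Write $b_4'=a_1b_1+a_2b_2+a_3b_3+y$ with $a_i\in R'$ and $y\in IV$. The type of $b_4$ over $b_2,b_3$ is large and has dimension at most $\dim a_1R+\dim I$. So $a_1$ acts on $V$ with corank $o(n)$, and so does $a_2$. There are $q^{o(n)}$ choices of $a_1,a_2,a_3,I,y,w_4$, and at most $q^{hn}$ choices of $b_3$. Lemma \ref{lem:we} (iv) then leaves $q^{2hn-\Omega(n)}$ choices of $(b_1,b_2)$. By \eqref{eq:omega}, each quadruple has probability at most $q^{-3hn+o(n)}$. The total is $q^{-\Omega(n)}$, and \eqref{eq:bad} follows.

{\it Conclusion.} At most $(qU)^j$ vectors $\xi$ have weight $j$, and $(qU)^s=q^{o(U)}$. So \eqref{eq:good}, \eqref{eq:bad}, and $|\Sigma_2(\xi)|\le q^{-U/2}$ give
$$\E\widehat F_v(0)^4=O(s^{-2}),\qquad \sum_{0<|\xi|\le s}\E|\widehat F_v(\xi)|\le e^{-\Omega(m)},\qquad \sum_{|\xi|>s}\E|\widehat F_v(\xi)|^4\le q^{-\Omega(ms)}.$$
The inequalities of Jensen and Markov finish the proof.
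\end{proof}

\subsection{Choosing the cosets}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Consider the words that are constant on each long orbit and zero elsewhere. By the GV bound for linear codes of length $\ell$, they contain a subspace $\mathcal H$ whose non-zero elements have weight greater than $d$, with $cs^{5/2}\le|\mathcal H|\le qcs^{5/2}$. Here $c>0$ is a small constant. For $v\in\mathcal H\setminus\{0\}$, put $p_v=(\widehat F_v(0)+2/n)/s$. With positive probability, all of the following hold:
\begin{itemize}
\item[(a)] the conclusions of Lemma \ref{lem:fourier} hold for every $v\in\mathcal H\setminus\{0\}$;
\item[(b)] $\sum_vp_v\le s/10$;
\item[(c)] $L\cap B=\{0\}$;
\item[(d)] $\phi$ is surjective on the sum of any $\ell-1$ of the $\ell$ copies of $R'$.
\end{itemize}
Indeed, (a) fails with probability $o(1)$. So does (c), by Lemma \ref{lem:count} with $N=0$ and $v=0$. So does (d), since in each simple component it asks a random matrix with at least $\ell-1$ columns, and $h+o(1)$ times as many rows, to have full rank. Finally, $\E p_v=O(s^{-3/2})$, so (b) has probability at least $1/2$ when $c$ is small. Fix such $\phi$ and $\psi$.

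Let $\mathcal T_v$ be the set of $w\in\Lambda$ for which $L+v+w$ meets $B$, so that $1_{\mathcal T_v}\le F_v/s$. Let $Y\subseteq\Lambda$ have density at least $q^{-s/2}$. Split $F_v=F^-+F^+$ into the frequencies $|\xi|\le s$ and $|\xi|>s$. Then $F^-\le\widehat F_v(0)+1/n$ everywhere. By Parseval's identity, $|Y|^{-1}\sum_{y\in Y}F^+(y-w)$ has mean square at most $q^{-3s/2}$ over $w\in\Lambda$. Therefore
\begin{equation}\label{eq:mix}
|Y\cap(w+\mathcal T_v)|\le p_v|Y|\quad\text{for all but a fraction $n^2q^{-3s/2}$ of the $w\in\Lambda$.}
\end{equation}

Give each $v\in\mathcal H$ the list $Y_v=\Lambda$, and process the elements of $\mathcal H$ in turn. At $v$, choose $w_v\in Y_v$ and delete $w_v+\mathcal T_{u-v}$ from $Y_u$ for every later $u$. While all lists have density at least $q^{-s/2}$, \eqref{eq:mix} lets us choose $w_v$ so that each $Y_u$ loses at most a fraction $p_{u-v}\le1/2$. By (b), the densities then stay above $e^{-s/5}\ge q^{-s/2}$, so the process runs to the end.

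The code $C=\bigcup_{v\in\mathcal H}(L+v+w_v)$ has minimum distance greater than $d$. By (d), $|L|=\Theta(q^{(1-h)n})$, so
$$|C|=\Theta(s^{5/2}n^{-1/2})\,\GV_q(n,d)=\Theta(n^K)\,\GV_q(n,d),\qquad K=\frac{5t}{2(t+15)}-\frac12.$$
This $K$ increases to $2$ as $t\to\infty$.

By (d) again, a uniform word of $L$ is a uniform zero-sum word on each long orbit. Except with probability $e^{-\Omega(s^{1/3})}$, every symbol therefore has frequency $1/q+O(s^{-1/3})$ on every long orbit. Adding an element of $e_GV$ preserves this property, and $n_T=O(n/m)$. Hence $C$ is spread.
\end{proof}

\section{Proofs of Theorems \ref{thm:hcc} and \ref{thm:ooc}}\label{sec:cyclic}

Index the coordinates by $\mathbb Z_n$. Choose greedily a set $P\subseteq\mathbb Z_n$ of size $\lceil\ln^4n\rceil$ with $|P\cap(P+i)|\le1$ for all $i\ne0$. For $\sigma\in\F_q$, let $f(\sigma)=(q1_{\sigma=0}-1)/\sqrt{q-1}$, which has mean $0$ and variance $1$ for uniform $\sigma$. Define the scores
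$$\zeta_i(x)=(2|P|\ln n)^{-1/2}\sum_{j\in P}f(x_{j+i}).$$
Fix constants $a,a'$ with $1<a'<\rho a$. Let $\lambda_i=\ln n$ for $i\ne n/2$, and $\lambda_{n/2}=(\ln n)^{1/3}$. Call $x$ {\it anchored} if $\zeta_0(x)\ge a$ and, for every $i\ne0$,
$$\zeta_i(x)\le a'\qquad\text{and}\qquad|d(x,\pi_i(x))-(1-1/q)n|\le\lambda_i\sqrt n.$$

\begin{lem}\label{lem:anch}
A uniform word is anchored with probability $n^{-a^2+o(1)}$. If $q=2$ and $n$ is even, the same holds for a uniform word of weight $n/2$.
\end{lem}

\begin{proof}
By Cram\'er's theorem, $\Pr[\zeta_0\ge a]=n^{-a^2+o(1)}$. Condition on the coordinates in $P$. Each other score involves at most one of them, so it exceeds $a'$ with probability $n^{-a'^2+o(1)}=o(1/n)$. By McDiarmid's inequality, all the distance conditions hold with probability $1-o(1)$. The same proof works for weight $n/2$, because the joint law of any $2|P|$ coordinates is then uniform up to a factor $1+o(1)$.
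\end{proof}

The next lemma shows that anchored words collide under a shift less often than random words do. Put $\mu=(\rho a-a')^2/(1-\rho^2)$.

\begin{lem}\label{lem:cross}
Let $(X,Y)$ be a uniform pair of words at distance $w$, and let $i\ne0$. The probability that $X$ and $Y$ are both anchored and $d(Y,\pi_i(X))\le d$ is at most $e^{O(\ln^4n)}/\GV_q(n,d)$. If $w=(1-1/q)n+O(n^{1-c})$ for a constant $c>0$, it is at most $n^{-2a^2-2\mu+o(1)}/\GV_q(n,d)$.
\end{lem}

\begin{proof}
Write $Y=X+E$, where $E$ is a uniform word of weight $w$ independent of $X$. Put $X'=\pi_i(X)$, $P^*=P\cup(P-i)$, and $n'=n-|P^*|$. A bar denotes restriction to the complement of $P^*$. Condition on the values of $X$ on $P^*\cup(P^*+i)$ and of $E$ on $P^*$. These determine $X'$ and $Y$ on $P^*$.

We first study $D=X'-X$. The fixed coordinates of $X$ cut some cycles of $j\mapsto j+i$ into a total of $O(|P|)$ arcs. Call the uncut cycles, and the arcs indexed outside $P^*$, {\it blocks}. Then $\bar D$ is uniform subject to a prescribed sum on each block, and this sum is zero on an uncut cycle. We claim that every value $u$ that $|\bar D|$ can take for an anchored $X$ satisfies
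\begin{equation}\label{eq:local}
\Pr[|\bar D|=u]\le n^{o(1)}\binom{n'}u(q-1)^uq^{-n'}.
\end{equation}

To see this, count words using $\beta_\theta$ with $\theta=u/n'$. The corresponding value of $\rho$ is $\rho_\theta=O(\lambda_i/\sqrt n)$. If there are $r$ blocks, Lemma \ref{lem:we} (ii) shows that the prescribed sums have probability at most
$$q^{-r}\prod_{\text{blocks }O}(1+q|\rho_\theta|^{|O|})=q^{-r}n^{o(1)}.$$
Here we used that all but $O(|P|)$ blocks have size at least $3$, unless $i=n/2$, when the product is $e^{O(\lambda_i^2)}$.

Given the sums, the weight equals $u$ with probability $O(n^{-1/2})$. Indeed, if $i\neq n/2$, choose $\Omega(n)$ disjoint triples inside blocks, and condition on their sums and on all other coordinates. The triples are then independent and have non-constant weights, so the Kolmogorov--Rogozin inequality applies. If $i=n/2$, use the zero-sum pairs instead. Thus at most $n^{-1/2+o(1)}q^{h(\theta)n'-r}$ of the $q^{n'-r}$ possible words $\bar D$ have weight $u$. Stirling's formula gives \eqref{eq:local}.

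The word $\bar E$ is uniform on a sphere and independent of $\bar D$. So the law of $|\bar E-\bar D|$ depends on $\bar D$ only through its weight. By \eqref{eq:local}, at the cost of a factor $n^{o(1)}$ we may replace $\bar D$ by a uniform word, which makes $\bar E-\bar D$ uniform. Since $Y-X'=E-D$, the improved form of \eqref{eq:count} shows that the conditional probability that $X$ is anchored and $Y-X'\in B$ is at most
$$n^{o(1)}\,q^{|P^*|}\,\beta\big((Y-X')|_{P^*}\big)\big/\GV_q(n,d).$$
This proves the first bound.

If both words are anchored, then
\begin{equation}\label{eq:window}
\zeta_0(Y)\ge a,\quad\zeta_0(X')\le a',\qquad\zeta_{-i}(X')\ge a,\quad\zeta_{-i}(Y)\le a'.
\end{equation}
These conditions depend only on $X'$ and $Y$ on $P^*$. For $w=(1-1/q)n+O(n^{1-c})$, the joint law of these two restrictions is uniform up to a factor $1+o(1)$. So it suffices to show that \eqref{eq:window} has probability at most $n^{-2a^2-2\mu+o(1)}$ when $X'$ is uniform and $Y-X'$ is independent of it with law $\beta$.

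In that case $f(Y_j)$ and $f(X'_j)$ have correlation $\rho$. Let $\Gamma=a^2-2\rho aa'+a'^2$. The first two conditions in \eqref{eq:window} imply
$$(a-\rho a')\zeta_0(Y)-(\rho a-a')\zeta_0(X')\ge\Gamma.$$
The variable $(a-\rho a')f(Y_j)-(\rho a-a')f(X'_j)$ has variance $(1-\rho^2)\Gamma$. Hence this event has probability $n^{-\Gamma/(1-\rho^2)+o(1)}=n^{-a^2-\mu+o(1)}$. The last two conditions are symmetric to the first two. Removing the at most one common point of $P$ and $P-i$ changes the scores by $o(1)$ and makes the two events independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hcc}]
Take $C$ and $K\in(2-\ee,2)$ from Proposition \ref{prop:generic}, and let $a=a_3(\rho)$. By \eqref{eq:a} and $K<2$, we can choose $a'>1$ so close to $1$ that $K+1-a^2<2\mu$.

Apply to $C$ a uniformly random monomial transformation and an independent uniform translation. Each pair of codewords becomes a uniform pair at the same distance. By Lemma \ref{lem:anch}, the expected number of anchored codewords is
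\begin{equation}\label{eq:kept}
n^{K-a^2+o(1)}\,\GV_q(n,d).
\end{equation}
A {\it conflict} is a triple $(x,y,i)$, where $x\ne y$ are anchored codewords, $i\ne0$, and $d(y,\pi_i(x))\le d$. Since $C$ is spread, Lemma \ref{lem:cross} bounds the expected number of conflicts by
\begin{equation}\label{eq:conf}
n^{1+2K-2a^2-2\mu+o(1)}\,\GV_q(n,d),
\end{equation}
which is negligible compared with \eqref{eq:kept}. Delete one word from each conflict. For some isometry, this leaves a set $C_0$ of anchored words with no conflicts and of size at least \eqref{eq:kept}.

Distinct words of $C_0$ are at distance at least $d$, as they come from $C$. A word of $C_0$ is at distance more than $d$ from every non-trivial shift of another one, as there are no conflicts. It is at distance $(1-1/q-o(1))n>d$ from its own non-trivial shifts, as it is anchored. Therefore $\bigcup_i\pi_i(C_0)$ is an $(n,n|C_0|,d)_q$-HCC. Since $K+1-a^2>\gamma-\ee$, the theorem follows.
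\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ooc}]
Repeat the previous proof with $a=a_{7/2}(\rho)$, choosing $a'$ so that $K+3/2-a^2<2\mu$. Keep only the anchored codewords of weight $n/2$. By Lemma \ref{lem:anch}, their expected number is $n^{K-1/2-a^2+o(1)}\GV_2(n,d)$, and \eqref{eq:conf} is still negligible. We obtain an OOC of size at least $n^{K+1/2-a^2-o(1)}\GV_2(n,d)$. Finally, $\GV(n,d;n/2)=\Theta(\GV_2(n,d))$ by Stirling's formula.
\end{proof}

\section{Conclusions}

At small relative distance, the linear gain of \cite{ZSG} can be raised to a higher power of $n$, for HCCs over every finite field and for OOCs of weight $n/2$. The restriction on $\delta$ enters only in Section \ref{sec:cyclic}. There, spread codes of size $n^K\GV_q(n,d)$ yield the exponent $K+1-a_{K+1}(\rho)^2$, so a larger $K$ would widen the range. We were unable to settle the following questions.

\begin{qu}
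Are there $(n,M,d)_q$-HCCs with $M\ge n^{2-o(1)}\GV_q(n,d)$ for every fixed $\delta\in(0,1-1/q)$?
\end{qu}

\begin{qu}
Is a superlinear gain possible for binary OOCs of every fixed relative weight, or for HCCs over every alphabet?
\end{qu}

\section{Appendix: proof of Lemma \ref{lem:stab}}

Draw $X\in I$ with probability proportional to $z^{|X|}$. Its law is invariant under scalars and under right translations. Let $\delta'=\Pr[X_1\ne0]$ and $h'=h(\delta')$. From $\log W_I(z)=H(X)+\delta's\log z$ we get
$$\eta k=\big(kh'-H(X)\big)+k\,D(\delta'\|\delta),$$
where $D$ is the binary relative entropy. Both terms are non-negative, so $\eta\ge0$. If $\eta\le(\ln s)^{-3}$, then $\delta'=\delta+o(1)$ and $H(X)\ge k(h'-\eta)$.

\medskip\noindent{\it Step 1: the subgroup.} For $c\in\F_q^*$ and $g\in G$, let $Y=(1-cg)X$ and $\tau(c,g)=\Pr[Y_1\ne0]$. The function $\tau$ is subadditive on $\F_q^*\times G$. Fix a constant $\tau_0\in(0,\delta/2)$ with $h(\tau_0)\le h/3$, and suppose that $\tau(c,g)\le\tau_0$.

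Let $r=\dim(1-cg)I$. Then $Y$ is determined by $r$ coordinates, and given $Y$, the word $X$ is determined by $k-r$ coordinates. So $H(X)\le rh'/2+(k-r)H(X_1\mid Y_1)$, and the same holds with $X_{g^{-1}}$ in place of $X_1$. It follows that $r=O(\eta k)$, and that $Y_1$ has mutual information $O(\eta)$ with each of $X_1$ and $X_{g^{-1}}$.

Given $Y_1=y\ne0$, the laws of $X_1$ and $cX_{g^{-1}}$ differ by a translation by $y$. One of them is therefore at distance $\Omega(1)$ from the unconditional law. Pinsker's inequality gives $\tau(c,g)=O(\eta)$.

By this gap, $\{(c,g):\tau(c,g)\le\tau_0\}$ is a subgroup. It meets $\F_q^*$ trivially and $\gcd(s,q-1)=1$, so it equals $\{1\}\times A$ for a subgroup $A$ of $G$. As $A$ has a generating set of size at most $\log_2s$,
\begin{equation}\label{eq:k0}
k_0:=\dim(I\cap e_AR)\ge k-O(\eta k\ln s).
\end{equation}
It remains to show that $s/|A|$ is not much larger than $k_0$.

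\medskip\noindent{\it Step 2: a random set of small rank.} Let $X'$ be an independent copy of $X$. Now put $Y=X-X'$, $S=\{x\in G:Y_x=0\}$, and $\sigma=\Pr[1\in S]$. We have
\begin{equation}\label{eq:sep}
\Pr[x\in S,\ y\notin S]=\Omega(1)\quad\text{whenever }Ax\ne Ay.
\end{equation}
Indeed, consider any scalar-invariant joint law of $(X_x,X_y)$ with the given marginals. If this probability vanishes, then $X_y$ is a function of $X_x$. That function is a bijection, fixes the most likely symbol $0$, and commutes with scalars. So $X_y=cX_x$ for some $c\in\F_q^*$. In our case $\Pr[X_y\ne cX_x]>\tau_0$ for all $c\in\F_q^*$, and \eqref{eq:sep} follows by compactness.

Let $\rk(J)$ be the dimension of the projection of $I$ to $J\subseteq G$. We claim that every $\Gamma\subseteq G$ with $\rk(\Gamma)=k$ and $|\Gamma|\le2k$ satisfies
\begin{equation}\label{eq:rank}
\E\,\rk(S\cap\Gamma)\le\sigma k+O(\sqrt\eta\,k).
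\end{equation}
From $2H(X)=H(Y)+H(X\mid Y)$, $\ 2h'=H(Y_1)+H(X_1\mid Y_1)$, and $H(Y)\le kH(Y_1)$, we get
\begin{equation}\label{eq:cond}
k\big(H(X_1\mid Y_1)-2\eta\big)\le H(X\mid Y)\le kH(X_1\mid Y).
\end{equation}
By Pinsker's inequality, the law of $X_x$ given $Y$ is thus within expected distance $O(\sqrt\eta)$ of its law given $Y_x$. The latter has all entries $\Omega(1)$, so their entropies also differ by $O(\sqrt\eta)$ in expected absolute value.

Put $u=\delta'/((q-1)(1-\delta'))<1$. Up to order, the law of $X_x$ is proportional to $(1,u^2,\dots,u^2)$ given $Y_x=0$, and to $(u,u,u^2,\dots,u^2)$ given any non-zero value of $Y_x$. The first strictly majorizes the second, so their entropies satisfy $H_1-H_0=\Omega(1)$, where $H_0$ belongs to the first. Given $Y$, choose an information set inside $\Gamma$ with $\rk(S\cap\Gamma)$ elements in $S$. Then
$$H(X\mid Y)\le kH_1-(H_1-H_0)\,\E\,\rk(S\cap\Gamma)+O(\sqrt\eta\,|\Gamma|).$$
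Since $H(X_1\mid Y_1)=H_1-\sigma(H_1-H_0)$, comparison with \eqref{eq:cond} proves \eqref{eq:rank}.

\medskip\noindent{\it Step 3: reordering the coordinates.} Each ordering of $\Gamma$ defines an information set $J$, consisting of the elements that increase the rank of their predecessors. Take an independent sample $S$ and move $S\cap\Gamma$ to the front, keeping the order otherwise. The new information set $J'$ contains $J\cap S$, and $J'\setminus S\subseteq J$. Hence $|J'\setminus J|=\rk(S\cap\Gamma)-|J\cap S|$, which has expectation $O(\sqrt\eta\,k)$ by \eqref{eq:rank}.

Take two orderings that agree within each coset $Ax$, and apply the same $O(\ln s)$ independent moves to both. By \eqref{eq:sep}, with probability at least $1/2$ every two points in different cosets are separated by some move. The final orderings then coincide. So the information sets $J_1,J_2$ of the two initial orderings satisfy $|J_1\setminus J_2|=O(\eta_1k)$, where $\eta_1=\sqrt\eta\ln s$.

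Let $J_0$ be an information set of $I\cap e_AR$. It has $k_0$ elements, in distinct cosets of $A$. For $g\in G$, choose $\Gamma\supseteq J_0\cup J_0g$ as in \eqref{eq:rank}. Let the first ordering begin with $\Gamma\cap AJ_0$, and the second with $\Gamma\cap AJ_0g$. Then $|J_1\cap AJ_0|\ge k_0$ and $|J_2\cap AJ_0g|\ge k_0$. By \eqref{eq:k0}, the set $AJ_0\cap AJ_0g$ has rank at least $(1-O(\eta_1))k$ for $I$, and hence also for $I\cap e_AR$. It therefore contains at least $(1-O(\eta_1))k$ cosets of $A$.

On average over $g$, it contains $k_0^2|A|/s$ cosets. Thus $s/|A|\le(1+O(\eta_1))k_0$. Together with \eqref{eq:k0}, this proves the lemma. \hfill$\square$

\end{document}
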